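\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\def\bcplx{\operatorname{bCh}}
\def\tcplx{\operatorname{tCh}}
\def\tot{\operatorname{Tot}}
\def\CE{\operatorname{CE}}
\def\inj{\text{-inj}}
\def\cell{\text{-cell}}
\def\M{\mathcal M}
\def\W{\mathcal W}

\begin{document}

\title{Model structures on bicomplexes and twisted complexes via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Muro and Roitzheim which establish the total and Cartan--Eilenberg model structures on right half-plane bicomplexes, and the total model structure on twisted complexes. Mapping cones and universal properties replace the bases of twisted discs, the computation of their vertical homology, and the spectral sequence.
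\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Resolving a chain complex by projective modules produces a bicomplex in the right half-plane \cite{CE}. If the horizontal differential is only required to square to zero up to coherent homotopy, one obtains a twisted complex. Muro and Roitzheim \cite[Theorems 3.1, 4.1 and 5.13]{MR} constructed three model structures for these objects. Bicomplexes and twisted complexes each carry a \emph{total model structure}, whose weak equivalences are the quasi-isomorphisms of total complexes. Bicomplexes also carry the \emph{Cartan--Eilenberg model structure}, whose weak equivalences are the isomorphisms on $E^2=H^hH^v$. The latter is the starting point for the minimal models of Maes and Muro \cite{MM}.

\bigskip
Our aim is to simplify the proofs of these three theorems. We keep the generating sets of \cite{MR} and, as there, we verify the hypotheses of the recognition theorem for cofibrantly generated model categories. The savings come in the verification.

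\bigskip
The hardest case in \cite{MR} is that of twisted complexes. The main point is that the twisted complex $Y$ freely generated by a vertical cycle in a positive column has acyclic totalisation. Muro and Roitzheim find bases for the discs and for $Y$ by rewriting words in the differentials. They then identify columns of $Y$ with cochain complexes of simplices, and conclude with a spectral sequence. We do not compute $Y$ at all. Take the mapping fibre of the identity of $\tot(Y)$ and place the shifted copy of $\tot(Y)$ entirely in column $0$. This is a twisted complex in which the generator of $Y$ is still a vertical cycle. By freeness, $Y$ is a retract of it, so $\tot(Y)$ is contractible. The other properties of discs that we need also follow from retractions, and a single argument then yields both total model structures.

\bigskip
For the Cartan--Eilenberg model structure, the central step of \cite{MR} is a simultaneous induction on cycles and boundaries, with four diagram chases. We use the same two short exact sequences, but apply them to the horizontal mapping cone. The induction then becomes a one-line dimension shift. Apart from the recognition theorem, our proofs use only elementary homological algebra. In particular, we need neither cotorsion pairs nor the model structures on chain complexes.

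\bigskip
Other model structures, with weak equivalences detected on a finite page of a spectral sequence, have since been built in \cite{CELW,FGLW,CLW}. For the basis of the twisted disc, \cite{FGLW} refers back to \cite{MR}. In that setting, Hu \cite[Proposition 4.1]{Hu} proves that generating cofibrations are injective by embedding their sources in vertically acyclic objects. Proposition \ref{discs}(1) uses the same idea, with a cone in place of Hu's coinduced module, whose acyclicity rests on a freeness result for the algebra of differentials. The differential in the proof of Proposition \ref{discs}(2) is borrowed from the construction of free curved differential graded modules \cite{Positselski}. The dimension shift in Lemma \ref{shift} is an additive form of a familiar argument with the spiral exact sequence \cite{DKS}.

\bigskip
The Quillen equivalences and monoidal properties in \cite{MR} are separate propositions, which come after the three theorems and which we do not reprove. We do observe that our mapping fibre gives a counterexample to one of them, the pushout-product axiom for twisted complexes. We also prove that the Cartan--Eilenberg model structure is proper, which \cite{MR} states without proof.

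\bigskip
Section \ref{sec:complexes} recalls a lifting criterion for chain maps and the recognition theorem. Section \ref{sec:bicomplexes} introduces the two categories and proves what we need about discs. The total model structures are constructed in Section \ref{sec:total}, and the Cartan--Eilenberg model structure in Section \ref{sec:ce}.

\section{Complexes}\label{sec:complexes}

We work with modules over a commutative ring $k$. Complexes may be unbounded, and their differentials have degree $-1$. A \emph{sphere} is a complex consisting of one copy of $k$, and a \emph{disc} is a complex $k\xrightarrow{1}k$ in two adjacent degrees. The following criterion is standard.

\begin{lemma}\label{lifting}
A chain map $f\colon A\to B$ is a surjective quasi-isomorphism if and only if, for every $n$, every cycle $a\in A_{n-1}$ and every $b\in B_n$ with $fa=db$, there is $c\in A_n$ with $dc=a$ and $fc=b$.
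\end{lemma}

\begin{proof}
Assume the condition. The case $a=0$ shows that cycles lift to cycles. Hence any $b$ admits a cycle $a$ with $fa=db$, so $f$ is surjective. The case $b=0$ shows that $\ker f$ is acyclic. Conversely, given $a$ and $b$, choose $c'$ with $fc'=b$. Then $a-dc'$ is a cycle in the acyclic complex $\ker f$, so it equals $dc''$ with $fc''=0$. Take $c=c'+c''$.
\end{proof}

For a set of maps $I$, we write $I\inj$ for the maps with the right lifting property against $I$, and $I\cell$ for the transfinite compositions of pushouts of maps in $I$. We use the recognition theorem in the following form.

\begin{theorem}[{\cite[Theorem 2.1.19 and Proposition 2.1.18]{Hovey}}]\label{recognition}
In a locally presentable category, let $\W$ be a class of maps which contains the identities, is closed under retracts, and has the $2$-out-of-$3$ property. Let $I$ and $J$ be sets of maps such that
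\begin{itemize}
\item[(R1)] $I\inj=\W\cap J\inj$,
\item[(R2)] $J\cell\subseteq\W$.
\end{itemize}
Then $\W$ is the class of weak equivalences of a combinatorial model structure with generating cofibrations $I$ and generating trivial cofibrations $J$. Its fibrations are $J\inj$, its trivial fibrations are $I\inj$, and its cofibrations are the retracts of maps in $I\cell$.
\end{theorem}

The other hypotheses listed in \cite{Hovey} are automatic here. All objects are small, and maps in $J\cell$ lift against $I\inj$ because $I\inj\subseteq J\inj$. Each class $\W$ below consists of the maps inverted by a functor which preserves filtered colimits. It therefore satisfies the assumptions of the theorem and is closed under transfinite composition. In particular, (R2) need only be checked on pushouts of maps in $J$.

\section{Bicomplexes and twisted complexes}\label{sec:bicomplexes}

All bigraded modules $X$ satisfy $X_{p,q}=0$ for $p<0$. We call $p$ the \emph{horizontal degree}, $X_{p,*}$ a \emph{column} and $X_{*,q}$ a \emph{row}, and we put $\tot_n(X)=\bigoplus_{p+q=n}X_{p,q}$.

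\begin{definition}
A \emph{twisted complex} is a bigraded module $X$ together with a differential $d$ on $\tot(X)$ which does not raise the horizontal degree. Equivalently, $d=\sum_{i\geq0}d_i$, where
\[d_i\colon X_{p,q}\longrightarrow X_{p-i,q+i-1},\qquad \sum_{i+j=n}d_id_j=0\quad(n\geq0).\]
It is a \emph{bicomplex} if $d_i=0$ for $i\geq2$. Morphisms are the chain maps which preserve bidegrees. The resulting categories are denoted by $\tcplx$ and $\bcplx$.
\end{definition}

From now on, $\M$ stands for either $\bcplx$ or $\tcplx$. It is the category of modules over a small $k$-linear category. Hence it is abelian and locally presentable, with pointwise limits and colimits, and its objects can be defined by generators and relations. The functor $\tot$ is exact and preserves colimits. We call $X$ \emph{acyclic} if $\tot(X)$ is.

Each column is a complex under $d_0$. We write $Z^v(X)$, $B^v(X)$ and $H^v(X)$ for the corresponding \emph{vertical} cycles, boundaries and homology.

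\begin{lemma}\label{column}
If $H^v_{p,*}(X)=0$ for all $p>0$, then the inclusion $X_{0,*}\subseteq\tot(X)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $z$ be a non-zero cycle of $\tot(X)/X_{0,*}$, and let $z_p$ be its rightmost non-zero component, so $p>0$. Then $d_0z_p=0$, hence $z_p=d_0u$ for some $u$ in column $p$. The cycle $z-du$ lies in columns $<p$. After at most $p$ such steps we reach zero, so $z$ is a boundary.
\end{proof}

\begin{definition}\label{def:discs}
Let $p\geq0$ and $q\in\mathbb Z$. The \emph{$(p,q)$-disc} $D^{p,q}$ is the object of $\M$ freely generated by an element $x$ of bidegree $(p,q)$. Its \emph{vertical boundary} $\partial_vD^{p,q}$ is the object of $\M$ generated by an element $y$ of bidegree $(p,q-1)$ subject only to $d_0y=0$. We define
\[\iota_{p,q}\colon\partial_vD^{p,q}\longrightarrow D^{p,q},\qquad y\longmapsto d_0x.\]
\end{definition}

The presentations show that the cokernel of $\iota_{p,q}$ is $\partial_vD^{p,q+1}$. In both categories, $D^{0,q}$ is a disc and $\partial_vD^{0,q}$ is a sphere, placed in column $0$. In \cite{MR} these two bicomplexes are called $\partial_hD^{1,q}$ and $S^{0,q-1}$, and the discs of $\tcplx$ carry a tilde.

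The next proposition is all we need to know about these objects in order to build the total model structures.

\begin{proposition}\label{discs}
The following hold in $\M$.
\begin{enumerate}
\item The map $\iota_{p,q}$ is injective.
\item The object $\partial_vD^{p,q}$ is pointwise projective.
\item The object $\partial_vD^{p,q}$ is acyclic if $p>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=\partial_vD^{p,q}$ and $D=D^{p,q}$. In $\bcplx$, the object $Y$ has basis $y,d_1y$ and the object $D$ has basis $x,d_0x,d_1x,d_1d_0x$, where the terms involving $d_1$ are omitted if $p=0$. All three claims are then evident. So let $\M=\tcplx$.

\medskip
(1) Form the cone $C=Y\oplus sY$, where $sY$ is a copy of $Y$ shifted by $(0,1)$, with differential
\[d_C(a)=da,\qquad d_C(sa)=a-s(da),\qquad a\in Y.\]
This is a twisted complex in which $d_0(sy)=y$. Let $D\to C$ be the morphism $x\mapsto sy$. Its composite with $\iota_{p,q}$ fixes $y$, so it is the inclusion $Y\subseteq C$. Hence $\iota_{p,q}$ is a split injection of bigraded modules.

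\medskip
(2) By the splitting just found, it is enough to treat $D$. Choose a surjection of bigraded modules $\pi\colon V\to D$ with $V$ pointwise free. Lift each $d_i$ to an endomorphism $\delta_i$ of $V$ of the same bidegree, and put $\delta=\sum_i\delta_i$. This sum is finite in each bidegree, and $\pi\delta=d\pi$. Although $\delta^2$ need not vanish, we can correct this by adding a copy $V'$ of $V$ shifted by $(0,-1)$. On $P=V\oplus V'$ put
\[d_P(v)=\delta v+v',\qquad d_P(v')=-\delta^2v-(\delta v)',\qquad v\in V.\]
The second formula says that $d_P(v')=-d_P(\delta v)$. It follows that $d_P^2$ vanishes on $V$, and then on $V'$. Thus $P$ is a pointwise free twisted complex. Since $\pi\delta^2=d^2\pi=0$, extending $\pi$ by zero on $V'$ gives a surjective morphism $P\to D$. Any preimage of $x$ defines a section, so $D$ is a retract of $P$.

\medskip
(3) Let $tY$ be a shifted copy of $\tot(Y)$ placed in column $0$: if $a\in\tot_n(Y)$, then $ta$ has bidegree $(0,n-1)$. On $E(Y)=Y\oplus tY$ put
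\[d_E(a)=da+ta,\qquad d_E(ta)=-t(da).\]
This squares to zero and does not raise the horizontal degree. So $E(Y)$ is a twisted complex, and the projection $E(Y)\to Y$ is a morphism. The homotopy $ta\mapsto a$, $a\mapsto0$ contracts $\tot(E(Y))$.

The element $y$ lies in column $p>0$, whereas $ty$ lies in column $0$. The extra term $ty$ of $d_E(y)$ therefore contributes to $d_p$, and we still have $d_0y=0$ in $E(Y)$. By the universal property of $Y$, the assignment $y\mapsto y$ defines a section $Y\to E(Y)$ of the projection. Hence $\tot(Y)$ is a retract of a contractible complex.
\end{proof}

\section{The total model structure on bicomplexes and twisted complexes}\label{sec:total}

Let $\W$ be the class of maps $f$ in $\M$ such that $\tot(f)$ is a quasi-isomorphism, and let
\[I=\{\iota_{p,q}\}_{p\geq0,\,q\in\mathbb Z},\qquad
J=\{0\to D^{0,q}\}_{q\in\mathbb Z}\cup\{\iota_{p,q}\}_{p>0,\,q\in\mathbb Z}.\]
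Recall that a model structure is \emph{abelian} if its cofibrations are exactly the injections with cofibrant cokernel and its fibrations are exactly the surjections with fibrant kernel.

\begin{theorem}[{\cite[Theorems 3.1 and 5.13]{MR}}]\label{total}
Both $\bcplx$ and $\tcplx$ carry a proper combinatorial abelian model structure, with generating cofibrations $I$ and generating trivial cofibrations $J$, in which:
\begin{itemize}
\item the weak equivalences are the maps in $\W$,
\item $f$ is a fibration (resp.~trivial fibration) if and only if it is surjective and $H^v_{p,*}(f)$ is an isomorphism for all $p>0$ (resp.~$p\geq0$),
\item $f$ is a cofibration if and only if it is injective with cofibrant cokernel, and cofibrant objects are pointwise projective.
\end{itemize}
\end{theorem}

\begin{proof}
By Definition \ref{def:discs}, the lifting problems of $f$ against the maps $\iota_{p,q}$, for fixed $p$, are exactly those of Lemma \ref{lifting} for the column $f_{p,*}$. Lifting against all the maps $0\to D^{0,q}$ means that $f_{0,*}$ is surjective. Hence $J\inj$ and $I\inj$ are the two classes in the second item. In other words, they consist of the surjections whose kernel has acyclic columns for $p>0$ and for $p\geq0$, respectively.

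Let $f\in J\inj$ have kernel $K$. Then $f\in\W$ if and only if $K$ is acyclic. By Lemma \ref{column}, this holds if and only if $K_{0,*}$ is acyclic, that is, $f\in I\inj$. This proves (R1). A pushout of an injection is an injection with the same cokernel. By Proposition \ref{discs}(1) and (3), a pushout of a map in $J$ is therefore injective with acyclic cokernel, so it lies in $\W$. This proves (R2), and Theorem \ref{recognition} provides the model structure. By the description of $J\inj$, its fibrations are the surjections with fibrant kernel.

\medskip
By Proposition \ref{discs}(1) and (2), the maps in $I$ are injective with pointwise projective cokernel. This property passes to pushouts, transfinite compositions and retracts, hence to all cofibrations. The cokernel of a cofibration is cofibrant, since cofibrations are stable under pushout.

Conversely, let $i\colon A\to B$ be injective with $B/A$ cofibrant. Factor it as a cofibration $j\colon A\to B'$ followed by a trivial fibration $g\colon B'\to B$. The induced map $B'/A\to B/A$ is surjective with the same kernel as $g$. It is thus a trivial fibration, so it has a section $\sigma$. Moreover $B'=B\times_{B/A}B'/A$. Then $b\mapsto(b,\sigma[b])$ is a section of $g$ whose composite with $i$ is $j$. So $i$ is a retract of $j$, and hence a cofibration.

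\medskip
Finally, pushing out a weak equivalence along an injection gives a map of short exact sequences which is an isomorphism on cokernels. By the five lemma, the pushout is a weak equivalence. The dual argument applies to pullbacks along surjections. Hence the model structure is proper.
\end{proof}

\begin{remark}
Suppose $k\neq0$, and give $\tcplx$ the tensor product of \cite[Definition 5.12]{MR}, for which $d_i(a\otimes b)=d_ia\otimes b+(-1)^{|a|}a\otimes d_ib$, with $|a|$ the total degree. The pushout-product axiom then fails, contrary to \cite[Proposition 5.15]{MR}.

Indeed, $Y=\partial_vD^{1,1}$ has basis $y,d_1y$ and is trivially cofibrant, being the cokernel of $\iota_{1,0}\in J$. The axiom would make $T=Y\otimes Y$ trivially cofibrant. The construction $E$ from the proof of Proposition \ref{discs} applies to any twisted complex. The projection $E(T)\to T$ is surjective, and bijective in positive columns, so it is a fibration and would have a section. This section must fix $w=y\otimes y$, which lies in column $2$. But $d_2w=0$ in $T$, while $d_2w=tw\neq0$ in $E(T)$.
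\end{remark}

\section{The Cartan--Eilenberg model structure on bicomplexes}\label{sec:ce}

We now work in $\bcplx$ and write $d_v=d_0$ and $d_h=d_1$. The rows of $X$, $Z^v(X)$, $B^v(X)$ and $H^v(X)$ are non-negatively graded complexes under $d_h$, and $H^h$ denotes their homology. Let $\W_{\CE}$ be the class of maps $f$ such that $H^hH^v(f)$ is an isomorphism.

Let $\partial_hD^{p,q}\subseteq D^{p,q}$ be the sub-bicomplex generated by $d_hx$, and let $S^{p-1,q-1}\subseteq\partial_vD^{p,q}$ be the one generated by $d_hy$. Both are zero if $p=0$. A map $\partial_hD^{p,q}\to X$ is the same as an element of $X_{p-1,q}$ killed by $d_h$. A map $S^{p-1,q-1}\to X$ is the same as an element of $X_{p-1,q-1}$ killed by $d_h$ and $d_v$. With $q$ ranging over $\mathbb Z$, the generating sets of \cite{MR} are
\begin{align*}
I_{\CE}&=\{S^{p-1,q-1}\to\partial_vD^{p,q}\}_{p\geq0}\cup\{\partial_hD^{p,q}\to D^{p,q}\}_{p\geq0},\\
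J_{\CE}&=\{0\to\partial_vD^{p,q}\}_{p>0}\cup\{\partial_hD^{p,q}\to D^{p,q}\}_{p\geq0}.
\end{align*}

\begin{lemma}\label{shift}
Let $f\colon X\to Y$ be a map of bicomplexes such that $H^h(f)$ is an isomorphism. Then $f\in\W_{\CE}$ if and only if $H^hZ^v(f)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $C$ be the horizontal mapping cone of $f$, that is, $C_{p,q}=Y_{p,q}\oplus X_{p-1,q}$ with
\[d_h(b,a)=(d_hb+fa,-d_ha),\qquad d_v(b,a)=(d_vb,-d_va).\]
Since $d_v$ is diagonal, the rows of $C$, $Z=Z^v(C)$ and $H=H^v(C)$ are the mapping cones of the rows of $f$, $Z^v(f)$ and $H^v(f)$. So $H^h(C)=0$, and we must show that $H^h(Z)=0$ if and only if $H^h(H)=0$.

Put $B=B^v(C)$, so that $H=Z/B$. The map $d_v$ identifies $C_{*,q+1}/Z_{*,q+1}$ with $B_{*,q}$, up to the sign of the differential. As $H^h(C)=0$, we get $H^h_{p,q}(B)\cong H^h_{p-1,q+1}(Z)$. If $H^h(Z)=0$, then $H^h(B)=0$ and so $H^h(H)=0$. If $H^h(H)=0$, then
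\[H^h_{p,q}(Z)\cong H^h_{p,q}(B)\cong H^h_{p-1,q+1}(Z)\cong\cdots\cong H^h_{-1,q+p+1}(Z)=0.\qedhere\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{MR}}]\label{ce}
The category $\bcplx$ carries a combinatorial model structure, with generating cofibrations $I_{\CE}$ and generating trivial cofibrations $J_{\CE}$, in which:
\begin{itemize}
\item the weak equivalences are the maps in $\W_{\CE}$,
\item $f$ is a fibration if and only if it is surjective, $H^h(f)$ is an isomorphism, and $Z^v_{p,*}(f)$ is surjective for $p>0$,
\item a fibration $f$ is trivial if and only if $H^hZ^v(f)$ is an isomorphism,
\item for every cofibration $f$, the maps $f$, $B^v(f)$ and $H^v(f)$ are injective with pointwise projective cokernel.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lifting}, $f$ lifts against all the maps $\partial_hD^{p,q}\to D^{p,q}$ if and only if its rows are surjective quasi-isomorphisms. Likewise, it lifts against all the maps $S^{p-1,q-1}\to\partial_vD^{p,q}$ if and only if the rows of $Z^v(f)$ are surjective quasi-isomorphisms. It lifts against $0\to\partial_vD^{p,q}$ if and only if $Z^v_{p,q-1}(f)$ is surjective. So $J_{\CE}\inj$ is the class in the second item. A quasi-isomorphism of non-negatively graded complexes which is surjective in degree $1$ is also surjective in degree $0$. Hence $I_{\CE}\inj$ consists of those $f\in J_{\CE}\inj$ for which $H^hZ^v(f)$ is an isomorphism. Now (R1) is Lemma \ref{shift}.

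\medskip
In each column, a map in $I_{\CE}\cup J_{\CE}$ is either an isomorphism or the inclusion of $0$ in a sphere or a disc. Colimits are computed column by column. So each column of a map in $I_{\CE}\cell$ or $J_{\CE}\cell$ is an inclusion of complexes
\begin{equation}\label{split}
A\longrightarrow A\oplus Q,\qquad Q\text{ a direct sum of spheres and discs}.
\end{equation}
In particular, if $f$ is a pushout of a map $j\in J_{\CE}$, then $H^v(f)$ is injective with cokernel $H^v(\operatorname{coker}j)$. This is either $0$ or $\partial_vD^{p,q}$ with $p>0$, so its rows are acyclic and $f\in\W_{\CE}$. This proves (R2), and Theorem \ref{recognition} applies. The last item follows from \eqref{split} by passing to retracts, since $Q$, its boundaries and its homology are degreewise free.
\end{proof}

This completes the proofs of the three theorems. We end with the complement promised in the introduction.

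\begin{proposition}
The Cartan--Eilenberg model structure is proper.
\end{proposition}

\begin{proof}
By \eqref{split}, a cofibration $A\to B$ is a split injection of complexes in each column. So $0\to H^v(A)\to H^v(B)\to H^v(B/A)\to0$ is exact, and left properness follows from the five lemma as in Theorem \ref{total}.

Let $X\to Y$ be a fibration with kernel $K$, and let $X'\to Y'$ be its pullback along a weak equivalence $g\colon Y'\to Y$. The connecting maps in vertical homology are $\partial\colon H^v(Y)\to H^v(K)$ and $\partial'=\partial\circ H^v(g)$. The map $\partial$ anticommutes with $d_h$, and it vanishes in positive columns because vertical cycles lift there. It therefore factors through $H^h_{0,*}H^v(Y)$. As $g\in\W_{\CE}$, the maps $\partial$ and $\partial'$ have the same image $N$. Up to a vertical shift of $N$, we obtain short exact sequences
\[0\to\ker\partial\to H^v(Y)\to N\to0,\qquad 0\to H^v(K)/N\to H^v(X)\to\ker\partial\to0.\]
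Their primed versions map to them, by the identity on $N$ and on $H^v(K)/N$. By the five lemma, the first sequence shows that $\ker\partial'\to\ker\partial$ is an $H^h$-isomorphism, and the second then shows that $X'\to X$ lies in $\W_{\CE}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{CELW}
J.~Cirici, D.~Egas Santander, M.~Livernet, and S.~Whitehouse, \emph{Model category structures and spectral sequences}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2815--2848.

\bibitem{CLW}
J.~Cirici, M.~Livernet, and S.~Whitehouse, \emph{Model category structures on truncated multicomplexes for complex geometry}, Bull. Lond. Math. Soc. \textbf{57} (2025), 4163--4177.

\bibitem{DKS}
W.~G. Dwyer, D.~M. Kan, and C.~R. Stover, \emph{The bigraded homotopy groups $\pi_{i,j}X$ of a pointed simplicial space $X$}, J. Pure Appl. Algebra \textbf{103} (1995), 167--188.

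\bibitem{FGLW}
X.~Fu, A.~Guan, M.~Livernet, and S.~Whitehouse, \emph{Model category structures on multicomplexes}, Topology Appl. \textbf{316} (2022), 108104.

\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs, vol.~63, American Mathematical Society, 1999.

\bibitem{Hu}
J.~Hu, \emph{Quillen equivalences for truncated multicomplexes}, arXiv:2608.07227 (2026).

\bibitem{MM}
J.~Maes and F.~Muro, \emph{Derived homotopy algebras}, arXiv:2106.14987 (2021).

\bibitem{MR}
F.~Muro and C.~Roitzheim, \emph{Homotopy theory of bicomplexes}, arXiv:1802.07610 (2018). All references are to the arXiv version.

\bibitem{Positselski}
L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\end{thebibliography}

\end{document}
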